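\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Fib}{\mathcal{F}ib}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
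\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\spse}{\mathsf{SpSe}}
\newcommand{\espse}{\mathsf{ESpSe}}
\newcommand{\bimod}{\mathsf{bgMod}}
\newcommand{\rbc}{r\text{-}\mathsf{C}}
\newcommand{\Ccat}{\mathsf{C}}
\newcommand{\Bcat}{\mathsf{B}}
\newcommand{\Mcat}{\mathsf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}

\title{Spectral sequences inside model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Livernet and Whitehouse showed that spectral sequences, with the quasi-isomorphisms on page $0$ as weak equivalences, form a homotopically full subcategory of a model category of extended spectral sequences. We prove this for every page $r$, and more generally for a class of weak equivalences $\Ee_S$ attached to any finite set $S$ of pages. We also prove a converse, valid for all ambient model categories. If a class of $E_\infty$-isomorphisms is stable under regrading and admits such an embedding, then it consists of quasi-isomorphisms on one fixed page, and over a field it is one of the classes $\Ee_S$. In particular there is no such embedding for $r=\infty$. Finally, we identify the infinity-categories of spectral sequences. For finite $r$ we obtain a pullback of a derived infinity-category along homology, which is not the homotopy theory of any model category. For $r=\infty$ we obtain the ordinary category of bigraded modules.
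\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the category $\spse$ of spectral sequences of modules over a commutative ring $R$, and the ways in which it can be placed inside a model category. For $r\geq 0$, let $\Ee_r$ be the class of morphisms that are quasi-isomorphisms on page $r$. Kernels and cokernels need not exist in $\spse$. Livernet and Whitehouse~\cite{LW} therefore pass to the bicomplete category $\espse$ of \emph{extended spectral sequences}, in which the characteristic map from a page to the homology of the preceding page need not be invertible. They construct model structures $\espse'_r$ whose weak equivalences restrict to $\Ee_r$~\cite[Theorem 7.3.6]{LW}.

For $r=0$, spectral sequences are \emph{homotopically full} in this model category, meaning that they are closed under weak equivalence. A theorem of Meier then shows that $(\spse,\Ee_0)$ is a fibrant relative category~\cite[Theorem 8.1.3]{LW}. For $r\geq 1$, spectral sequences are not homotopically full in $\espse'_r$: a copy of $R$ placed on page $0$ alone is weakly equivalent to zero. In~\cite{LW} these values of $r$ are compared with the case $r=0$ by d\'ecalage. Here we remove the restriction on $r$, determine how far such a result can go, and compute the resulting infinity-categories.
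\medskip

The first part of the paper is a construction. For every $r\geq 0$ there is a right proper, cofibrantly generated model structure $\espse''_r$ on extended spectral sequences in which $(\spse,\Ee_r)$ is homotopically full; see Corollary~\ref{C:allr}. It has the same fibrations as $\espse'_r$, and it equals $\espse'_0$ when $r=0$. Its weak equivalences are the quasi-isomorphisms on page $r$ which induce isomorphisms on the kernels and cokernels of all characteristic maps. With these fibrations, no larger class has the required property.

This is the case $S=\{0,\dots,r\}$ of Theorem~\ref{T:model}, which gives a model structure for each finite set $S$ of pages. The corresponding class $\Ee_S$ of morphisms of spectral sequences consists of the quasi-isomorphisms on page $\max S$ which induce isomorphisms on $\Img d_i$ for all $i\notin S$.
\medskip

The second part is a converse. Let $\Ee_\infty$ be the class of morphisms inducing an isomorphism on $E_\infty$, and let $W\subseteq\Ee_\infty$ be stable under regrading. Suppose that $(\spse,W)$ is homotopically full in some model category, about which nothing else is assumed. Theorem~\ref{T:classification} shows that $W\subseteq\Ee_r$ for some finite $r$. If $R$ is a field, it shows that $W=\Ee_S$ for a unique finite set $S$, so that the first part has produced all possible classes. Over a general ring we obtain only the containment, and equality can fail. Over every non-zero ring, Corollary~\ref{C:infinity} settles the whole range $0\leq r\leq\infty$: the relative category $(\spse,\Ee_r)$ is homotopically full in a model category if and only if $r$ is finite. The main tool is a converse to~\cite[Lemma 3.2.2]{LW24}. A morphism of spectral sequences which has all pullbacks must be surjective on every page, and dually.
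\medskip

The last part is infinity-categorical. For finite $r$, Theorem~\ref{T:pullback} gives an equivalence
\[
\spse[\Ee_r^{-1}]\simeq \bD_r\times_{\bimod}\spse_{\geq r+1}.
\]
Here $\bD_r$ is the derived infinity-category of $r$-bigraded complexes, mapping to bigraded modules by homology, and $\spse_{\geq r+1}$ is the ordinary category of spectral sequences starting on page $r+1$. This determines all mapping spaces. It also shows that no non-zero object has a loop object or a suspension, so that $(\spse,\Ee_r)$ is not equivalent to any model category. This strengthens the non-existence results of~\cite[Appendix C]{LW}. For $r=\infty$ the situation is reversed. We connect each spectral sequence to its $E_\infty$-term by a natural zigzag, and deduce in Theorem~\ref{T:Einfty} that $\spse[\Ee_\infty^{-1}]$ is the ordinary category of bigraded modules.
\medskip

We mention some related work. The homotopy theory of $(\spse,\Ee_r)$ was introduced in~\cite{LW24}, following the model structures on filtered complexes and bicomplexes of~\cite{CELW20}. Brotherston~\cite{Bro1,Bro2} indexes model structures on the latter categories by finite sets of pages, and our fibrations follow the same pattern. His weak equivalences depend only on the largest page in the set, whereas ours determine the set. Model structures on additive categories whose acyclic cofibrations split, as ours do, were studied by Beligiannis~\cite{Bel}. Two of our families of generating cofibrations correspond to maps used in~\cite[Appendix A.2]{LW} to characterize spectral sequences by lifting properties. Barwick and Kan~\cite{BKpartial} show that every relative category is \emph{weakly equivalent} to a homotopically full subcategory of a model category. Our first two parts concern the relative category itself.
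\medskip

Here is the plan of the paper. Section~\ref{S:prelim} fixes notation and records the results that we quote. The model structures are constructed in Section~\ref{S:models} and the converse is proved in Section~\ref{S:converse}. Section~\ref{S:infcat} treats the infinity-categories.

\section{Preliminaries}\label{S:prelim}

We fix a non-zero commutative ring $R$, and $\NN$ includes $0$. Elements of bigraded modules are always homogeneous. Questions of size are handled by universes. Numbered references to~\cite{LW} are to the arXiv version.

\subsection{Extended spectral sequences}

Let $\bimod$ be the category of bigraded $R$-modules $M=(M^b)_{b\in\ZZ^2}$, and put $v_i=(-i,1-i)$. An \emph{$i$-bigraded complex} is a bigraded module with a differential $d_i$ of bidegree $v_i$. We write $\rbc$ for the category of $r$-bigraded complexes and $H$ for homology.

\begin{defi}[{\cite[Definition 3.1.1]{LW}}]
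An \emph{extended spectral sequence} $X$ consists of $i$-bigraded complexes $X_i$ for $i\geq 0$, its \emph{pages}, and \emph{characteristic maps} of bigraded modules $\varphi_i\colon X_i\to H(X_{i-1})$ for $i\geq 1$. Morphisms are families of chain maps $f_i$ commuting with the $\varphi_i$. This defines the category $\espse$. The full subcategory $\spse$ of \emph{spectral sequences} consists of the objects with all $\varphi_i$ invertible.
\end{defi}

\begin{notation}
For a module $M$, the \emph{disc} $\Dd_i^b(M)$ is the following spectral sequence. Each page $k\leq i$ is $Me\oplus Me'$, with $e$ in bidegree $b$ and $e'$ in bidegree $b+v_i$. We have $d_k=0$ for $k<i$ and $d_i(me)=me'$, and the later pages are zero. We put $\Dd_i^b=\Dd_i^b(R)$. For a bigraded module $M$, we write $c(M)$ for the spectral sequence with every page $M$ and every differential zero.
\end{notation}

Let $X$ be in $\espse$. A sequence $x=(x_0,\dots,x_i)$ with $x_k\in X_k^b$ is \emph{compatible} if $d_kx_k=0$ and $\varphi_{k+1}x_{k+1}=[x_k]$ for $k<i$. Choosing representatives shows that every element of $X_i$ is the last term of a compatible sequence. Let $N_i^b(X)$ be the module of pairs $(x;y)$ of such sequences, of bidegrees $b$ and $b+v_i$, with $d_ix_i=y_i$. There are natural maps
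\begin{align*}
w&\colon N_i^b\to N_{i-1}^b, & w(x;y)&=(x_0,\dots,x_{i-1};0),\\
s&\colon N_{i-1}^b\to N_i^{b+(1,1)}, & s(x;y)&=(0;y_0,\dots,y_{i-1},0),\\
d&\colon N_i^b\to N_i^{b+v_i}, & d(x;y)&=(y;0).
\end{align*}
We often omit the bidegree. The next statement collects Theorem 5.3.2 and Propositions 3.2.4, 5.3.3 and 5.1.5 of~\cite{LW}.

\begin{prop}\label{P:LW}
\begin{enumerate}
\item The category $\espse$ is bicomplete, and its colimits are pagewise.
\item The functor $N_i^b$ is represented by $\Dd_i^b$ and preserves filtered colimits.
\item If $N_i(f)$ is surjective, so is $f_i$. If $f_k$ is surjective for all $k\leq i$, so is $N_i(f)$.\qed
\end{enumerate}
\end{prop}

The model category $\espse'_r$ of~\cite{LW} has as fibrations the class $\Fib_r$ of maps that are surjective on pages $0,\dots,r$. Its weak equivalences form the class $\Ee'_r$ of maps that are quasi-isomorphisms on page $r$ and isomorphisms on all later pages.

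\subsection{Spectral sequences and additive relations}

For a spectral sequence $X$ we have the usual submodules
\[
0=B_0\subseteq B_1\subseteq\dots\subseteq B_\infty\subseteq Z_\infty\subseteq\dots\subseteq Z_1\subseteq Z_0=X_0,
\]
with $X_i=Z_i/B_i$, $B_\infty=\bigcup B_i$ and $Z_\infty=\bigcap Z_i$. We put $E_\infty(X)=Z_\infty/B_\infty$. A compatible sequence is now determined by its first term, so
\[
N_i(X)=\{(x,y)\in Z_i\times Z_i \mid d_i[x]=[y]\}.
\]
This is the classical description of $d_i$ as an additive relation on $X_0$; see~\cite{ML}. The images of the two projections of $N_i$ are $Z_i$ and $B_{i+1}$, and
\begin{equation}\label{E:relation}
Z_{i+1}=\{x\mid (x,0)\in N_i\},\qquad B_i=\{y\mid (0,y)\in N_i\}.
\end{equation}
Hence a morphism of spectral sequences is the same as a map of $0$-pages preserving every $N_i$. Sums and products exist in $\spse$ and are pagewise. For finite $i$, they commute with $Z_i$ and $B_i$.

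\begin{lem}\label{L:cofree}
Morphisms $X\to\Dd_i^b(M)$ in $\spse$ correspond to pairs of linear maps $\alpha\colon X_0^b\to M$ and $\beta\colon X_0^{b+v_i}\to M$ with $\alpha(x)=\beta(y)$ for all $(x,y)\in N_i^b(X)$. Thus $\Dd_i^b(-)$ has the left adjoint
\[
C_i^b(X)=(X_0^b\oplus X_0^{b+v_i})/N_i^b(X).
\]
\end{lem}

\begin{proof}
A map $g\colon X_0\to Me\oplus Me'$ is a pair $(\alpha,\beta)$, and the condition says that $g$ preserves $N_i^b$. Assume this. By~\eqref{E:relation}, $\alpha$ vanishes on $Z_{i+1}$ and $\beta$ vanishes on $B_i$. So $g(Z_{i+1})\subseteq Me'$ and $g(B_i)=0$.

Let $(x,y)\in N_k(X)$. If $k<i$ then $y\in B_i$, so $gy=0$. If $k>i$ then $gx,gy\in Me'$. If $k=i$ and $x$ is not of bidegree $b$, then $gx\in Me'$ and $gy=0$, the latter because $y\in Z_{i+1}$ is not of bidegree $b+v_i$. In each case $(gx,gy)$ lies in $N_k$ of the disc.
\end{proof}

\begin{lem}\label{L:exact}
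\begin{enumerate}
\item In $\spse$, the pullback of a pagewise surjection along any map exists and is pagewise. In particular this applies to its kernel. Dually, the cokernel of a pagewise injection exists and is pagewise.
\item A pagewise short exact sequence $0\to K\to X\to Y\to 0$ of spectral sequences induces a short exact sequence on each $\Img d_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement about pullbacks is~\cite[Lemma 3.2.2]{LW24}. For a pagewise injection $f$, each $H(f_i)\cong f_{i+1}$ is injective. The long exact homology sequence then gives $H(\Coker f_i)\cong\Coker f_{i+1}$. In (2), only exactness in the middle needs proof. An element of $K_i$ which bounds in $X_i$ is a cycle, and it bounds in $K_i$ because $H(K_i)\to H(X_i)$ is injective.
\end{proof}

\subsection{Relative categories}

A \emph{relative category} is a category with a subcategory of weak equivalences containing all objects. A full subcategory is \emph{homotopically full} if, whenever it contains the source or the target of a weak equivalence, it contains both. We write $\Ccat[W^{-1}]$ for the infinity-categorical localization. Barwick and Kan~\cite{BK} put a model structure on relative categories, whose weak equivalences are the functors inducing equivalences of localizations.

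For us a \emph{fibration category} is a relative category with a terminal object and a subcategory of fibrations, subject to the following axioms. The weak equivalences contain the isomorphisms and satisfy two-out-of-six. Isomorphisms and maps to the terminal object are fibrations. Pullbacks of (acyclic) fibrations exist and are (acyclic) fibrations. Every map is a weak equivalence followed by a fibration.

\begin{teo}[{\cite[Theorem 4.13]{Meier16}}]\label{T:Meier}
A homotopically full subcategory of a model category, or of a fibration category, is fibrant in the Barwick--Kan model structure.\qed
\end{teo}

The \emph{classification diagram} $\Cl(\Ccat)$ of a relative category is the simplicial space whose $n$th space is the nerve of the category of functors $[n]\to\Ccat$ and natural weak equivalences. We need two facts about it.

\begin{teo}\label{T:Rezk}
\begin{enumerate}
\item The complete Segal space generated by $\Cl(\Ccat)$ is that of $\Ccat[W^{-1}]$~\cite[Theorem 3.8]{MG}.
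\item If $\Ccat$ is a model category~\cite{BKpartial}, or a category whose weak equivalences are its isomorphisms~\cite{Rezk}, then $\Cl(\Ccat)$ is levelwise equivalent to a complete Segal space.\qed
\end{enumerate}
\end{teo}

\section{Model category structures on extended spectral sequences}\label{S:models}

In this section we construct a model structure on $\espse$ for each finite set of pages. The weak equivalences are defined by a family of functors. We first present each of these functors as a cokernel of representable functors, and the presentations then supply the generating cofibrations.

\subsection{Four exact sequences}

\begin{notation}
For $X$ in $\espse$, put
\begin{align*}
A_i(X)&=\{(x;y)\in N_i(X)\mid y=0\}=\Ker d=\Ker s &&(i\geq 0),\\
K_i(X)&=\{(x;y)\in N_i(X)\mid x_0=\dots=x_{i-1}=0\}=\Ker w &&(i\geq 1),\\
G_i(X)&=X_i/\{z\in\Ker d_i\mid [z]\in\Img\varphi_{i+1}\} &&(i\geq 0),
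\end{align*}
and $N_{-1}=A_{-1}=0$. There is a natural exact sequence
\begin{equation}\label{E:G}
0\to\Coker\varphi_{i+1}\to G_i(X)\xrightarrow{d_i}\Img d_i\to 0.
\end{equation}
\end{notation}

\begin{lem}\label{L:four}
There are exact sequences, natural in $X$,
\begin{gather}
0\to K_i\to N_i\xrightarrow{w}A_{i-1}\to\Coker\varphi_i\to 0\qquad(i\geq 1),\label{E:1}\\
0\to A_{i-1}\to N_{i-1}\xrightarrow{s}K_i\to\Ker\varphi_i\to 0\qquad(i\geq 1),\label{E:2}\\
0\to A_i\to N_i\xrightarrow{d}A_i\to H(X_i)\to 0\qquad(i\geq 0),\label{E:3}\\
0\to K_{i+1}\oplus A_{i-1}\to N_{i+1}\oplus N_{i-1}\xrightarrow{w+s}N_i\to G_i\to 0\qquad(i\geq 0).\label{E:4}
\end{gather}
In each case the last non-trivial map sends $(x;y)$ to the class of the last term of $x$.
\end{lem}

\begin{proof}
These last maps are surjective, because every element of a page ends a compatible sequence. In~\eqref{E:2} we use the sequence $(0,\dots,0,x_i)$ for $x_i\in\Ker\varphi_i$. The kernels of the middle maps are as stated, noting for~\eqref{E:4} that $w$ and $s$ take values in different components. Consecutive maps compose to zero. It remains to check exactness at the third term.

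For~\eqref{E:1}, let $(x;0)\in A_{i-1}$ with $[x_{i-1}]=\varphi_i x_i$. Choose a compatible sequence $y$ ending in $d_ix_i$. Then $(x;0)=w(x_0,\dots,x_i;y)$.

For~\eqref{E:2}, let $(x;y)\in K_i$ with $x_i=0$. Then $x=0$ and $y_i=0$, so $y_{i-1}$ is a boundary. Choose a compatible sequence $x'$ with $d_{i-1}x'_{i-1}=y_{i-1}$. Then $(0;y)=s(x';y_0,\dots,y_{i-1})$.

For~\eqref{E:3}, let $(x;0)\in A_i$ with $x_i$ a boundary. Choose a compatible sequence $x'$ with $d_ix'_i=x_i$. Then $(x;0)=d(x';x)$.

For~\eqref{E:4}, let $(x;y)\in N_i$ map to zero in $G_i$. Then $y_i=0$, and $(x;0)$ lies in the image of $w$ by~\eqref{E:1}. If $i\geq 1$ then $(0;y)$ lies in the image of $s$ by~\eqref{E:2}, and if $i=0$ then $y=0$.
\end{proof}

The functors $A_i^b$ and $K_i^b$ are kernels of maps between functors $N_k^{b'}$. So they are represented by cokernels of maps of discs, and they preserve filtered colimits. Once a bidegree is fixed, each sequence of Lemma~\ref{L:four} therefore has the form
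\[
0\to F''\to F'\xrightarrow{u^*}F\to\Phi\to 0
\]
for a morphism $u$ of $\espse$, which we call its \emph{presenting morphism}. The domain of $u$ is finitely presentable, and its codomain is a finite sum of discs.

\begin{lem}\label{L:lifting}
A morphism $f\colon X\to Y$ has the right lifting property with respect to $u$ if and only if $F''(f)$ is surjective and $\Phi(f)$ is injective.
\end{lem}

\begin{proof}
A lifting problem is a pair $a\in F(X)$, $z\in F'(Y)$ with $f(a)=u^*z$. A solution is an element $a'\in F'(X)$ with $u^*a'=a$ and $f(a')=z$. If solutions exist, then $\Phi(f)$ is injective, and the case $a=0$ shows that $F''(f)$ is surjective. Conversely, injectivity of $\Phi(f)$ gives $a'$ with $u^*a'=a$. Then $z-f(a')$ lies in $F''(Y)$, and adding a preimage in $F''(X)$ to $a'$ gives a solution.
\end{proof}

\subsection{Weak equivalences and fibrations}

Fix a finite subset $S\subset\NN$. Put $m=\max S$, with $m=0$ if $S$ is empty.

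\begin{defi}
Let $\Ww_S$ be the class of morphisms $f$ of $\espse$ which induce isomorphisms on
\begin{enumerate}
\item[(a)] $\Ker\varphi_i$ and $\Coker\varphi_i$, for all $i\geq 1$,
\item[(b)] $\Img d_i$, for all $i\notin S$,
\item[(c)] the homology of page $m$.
\end{enumerate}
Let $\Ee_S$ be the class of morphisms of spectral sequences lying in $\Ww_S$. Let $\Fib_S$ be the class of morphisms $f$ with $N_i(f)$ surjective for all $i\in S$.
\end{defi}

Consider the natural exact sequence
\begin{equation}\label{E:five}
0\to\Ker\varphi_{i+1}\to X_{i+1}\to H(X_i)\to\Coker\varphi_{i+1}\to 0.
\end{equation}
If $f$ satisfies (a), it shows that $f_{i+1}$ is an isomorphism exactly when $H(f_i)$ is. By induction, (a) and (c) imply that $f_i$ is an isomorphism for all $i>m$. In particular $\Ee_S\subseteq\Ee_m$, with equality when $S=\{0,\dots,m\}$.

\begin{notation}
Let $J_S$ be the set of maps $0\to\Dd_i^b$ with $i\in S$ and $b\in\ZZ^2$. Let $I_S$ consist of the maps $0\to\Dd_i^b$ for \emph{all} $i$ and $b$, together with the presenting morphisms, in all bidegrees, of
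\begin{itemize}
\item the sequences~\eqref{E:1} and~\eqref{E:2} for all $i\geq 1$,
\item the sequence~\eqref{E:3} for $i=m$,
\item the sequences~\eqref{E:4} for all $i\notin S$.
\end{itemize}
\end{notation}

The class $\Fib_S$ consists of the maps with the right lifting property with respect to $J_S$.

\begin{prop}\label{P:Iinj}
A morphism has the right lifting property with respect to $I_S$ if and only if it lies in $\Ww_S\cap\Fib_S$. Such a morphism is pagewise surjective.
\end{prop}

\begin{proof}
Suppose that $f$ has the lifting property. Then every $N_i(f)$ is surjective, so $f$ is pagewise surjective and lies in $\Fib_S$. By Lemma~\ref{L:lifting} for~\eqref{E:1} and~\eqref{E:2}, every $K_i(f)$ and $A_i(f)$ is surjective. Hence, for each sequence used in $I_S$, the map $\Phi(f)$ is surjective. It is injective by the same lemma. This gives (a) and (c), and it shows that $G_i(f)$ is an isomorphism for $i\notin S$. Now (b) follows from~\eqref{E:G}.

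Conversely, let $f\in\Ww_S\cap\Fib_S$. We show by descending induction that every $f_i$ is surjective. For $i>m$ it is an isomorphism. Suppose that $f_{i+1}$ is surjective. If $i\in S$, then $f_i$ is surjective because $N_i(f)$ is. If $i\notin S$, then $H(f_i)$ is surjective by (a) and~\eqref{E:five}. The page $X_i$ has a natural filtration with quotients $\Img d_i$, $H(X_i)$ and $\Img d_i$, so $f_i$ is surjective by (b).

By Proposition~\ref{P:LW}, every $N_i(f)$ is surjective. So $f$ is surjective on the images of $w$ and $s$. By (a), \eqref{E:1} and~\eqref{E:2}, it is surjective on every $A_i$ and $K_i$. Thus $F''(f)$ is surjective for all our sequences. For those used in $I_S$, the map $\Phi(f)$ is an isomorphism by (a), (b), (c) and~\eqref{E:G}. Lemma~\ref{L:lifting} completes the proof.
\end{proof}

\subsection{The model category structures}

\begin{teo}\label{T:model}
Let $S\subset\NN$ be finite.
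\begin{enumerate}
\item There is a right proper model structure $\espse''_S$ on $\espse$ with weak equivalences $\Ww_S$ and fibrations $\Fib_S$. It is cofibrantly generated by $I_S$ and $J_S$.
\item The relative category $(\spse,\Ee_S)$ is homotopically full in $\espse''_S$.
\item If a model structure on $\espse$ has fibrations $\Fib_S$ and contains $(\spse,\Ee_S)$ as a homotopically full subcategory, then its weak equivalences lie in $\Ww_S$.
\end{enumerate}
\end{teo}

\begin{proof}
For (1) we check the conditions of the recognition theorem~\cite[Theorem 2.1.19]{Hovey}. The category is bicomplete, and the domains of $I_S$ and $J_S$ are finitely presentable. The class $\Ww_S$ consists of the maps inverted by a family of functors, so it satisfies two-out-of-three and is closed under retracts. A relative $J_S$-cell complex is an inclusion $X\to X\oplus P$, where $P$ is a sum of discs $\Dd_i^b$ with $i\in S$. The functors in (a), (b) and (c) are additive and vanish on $P$, so this inclusion lies in $\Ww_S$. It is an $I_S$-cofibration because $J_S\subseteq I_S$. The remaining conditions are Proposition~\ref{P:Iinj}. All objects are fibrant, which gives right properness~\cite[Corollary 13.1.3]{Hir}.

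An object is a spectral sequence exactly when the functors in (a) vanish on it. This proves (2).

For (3), let $p\colon X\to Y$ be an acyclic fibration of the other structure. Consider a lifting problem for $p$ against a map $u\colon U\to V$ in $I_S$. The pullback $X\times_YV\to V$ is again an acyclic fibration of the other structure, and $V$ is a spectral sequence. So this pullback lies in $\Ee_S\cap\Fib_S$. By Proposition~\ref{P:Iinj} it has the right lifting property with respect to $u$, which solves the original problem. Hence $p\in\Ww_S$. The two structures have the same fibrations, and so the same acyclic cofibrations. Since every weak equivalence is an acyclic cofibration followed by an acyclic fibration, the result follows.
\end{proof}

We write $\espse''_r$ for the case $S=\{0,\dots,r\}$.

\begin{cor}\label{C:allr}
For every $r\geq 0$, the relative category $(\spse,\Ee_r)$ is homotopically full in $\espse''_r$. The fibrations of this model category are $\Fib_r$. Its weak equivalences are the quasi-isomorphisms on page $r$ which satisfy \textup{(a)}. The model category $\espse'_r$ is a right Bousfield localization of $\espse''_r$, and the two coincide for $r=0$.
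\end{cor}

\begin{proof}
The fibrations are identified by Proposition~\ref{P:LW}(3). By~\eqref{E:five}, conditions (a) and (c) imply (b), and they imply that the map lies in $\Ee'_r$. A map in $\Ee'_0$ satisfies (a), again by~\eqref{E:five}.
\end{proof}

\begin{rmk}
The factorizations in $\espse''_S$ of a morphism of spectral sequences stay in $\spse$. So $\spse$ itself, with the three restricted classes, satisfies every model category axiom except the existence of limits and colimits. For $S=\{0,\dots,r\}$ this refines the almost Brown category structure of~\cite[Theorem 5.3.1]{LW24}. Also, each $(\spse,\Ee_S)$ is fibrant by Theorem~\ref{T:Meier}.
\end{rmk}

\section{Classification of weak equivalences}\label{S:converse}

In this section we ask which classes of morphisms of spectral sequences can occur in a result like Theorem~\ref{T:model}(2). The ambient model category is now arbitrary.

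\subsection{Pullbacks and pushouts of spectral sequences}

\begin{lem}\label{L:limits}
\begin{enumerate}
\item If $P$ is a pullback in $\spse$, then $P_0$ and all $N_i(P)$ are the corresponding pullbacks of modules.
\item If $P$ is the pushout in $\spse$ of $Y\leftarrow X\to D$, then $P_0$ is the pushout of the $0$-pages. Moreover $N_i(P)$ is the sum of the images of $N_i(Y)$ and $N_i(D)$, and likewise for $Z_i(P)$ and $B_i(P)$ with $i$ finite.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $N_i^b$ is representable in $\spse$ and $N_0(X)\cong X_0$. For (2), each $C_i^b$ preserves the pushout, by Lemma~\ref{L:cofree}. Since $C_0^b(X)\cong X_0^{b+v_0}$, this identifies $P_0$. The pushout of the modules $C_i^b$ is then the quotient of $P_0^b\oplus P_0^{b+v_i}$ by the sum of the images of $N_i^b(Y)$ and $N_i^b(D)$. So this sum equals $N_i^b(P)$. Projecting gives the statements for $Z_i$ and $B_{i+1}$.
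\end{proof}

\begin{prop}\label{P:universal}
Let $f\colon X\to Y$ be a morphism in $\spse$.
\begin{enumerate}
\item If $f$ has a pullback in $\spse$ along every map to $Y$, then $f$ is pagewise surjective.
\item If $f$ has a pushout in $\spse$ along every map from $X$, then $f$ is pagewise injective.
\end{enumerate}
\end{prop}

\begin{proof}
We use~\eqref{E:relation} and Lemma~\ref{L:limits} throughout.

(1) Let $i\geq 1$ and $x\in Z_i(Y)^b$. The pair $(x,0)\in N_{i-1}(Y)$ defines a map $D=\Dd_{i-1}^b\to Y$ with $e\mapsto x$ and $e'\mapsto 0$. Let $P$ be the pullback, so that $P_0\subseteq X_0\oplus D_0$, and put $t=(0,e')\in P_0$. Since $e'\in B_i(D)$, we have $(0,t)\in N_i(P)$, that is, $t\in B_i(P)$. So there is $z\in P_0$ with $(z,t)\in N_{i-1}(P)$. Projecting to $D$ shows that $z=(x',e)$ for some $x'$, and then $f(x')=x$. Projecting to $X$ gives $(x',0)\in N_{i-1}(X)$, so $x'\in Z_i(X)$. Thus $f$ is surjective on $Z_i$, and $f_i$ is surjective, for all $i\geq 1$.

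Next let $y\in B_1(Y)$. The pair $(0,y)\in N_1(Y)$ defines a map $\Dd_1^b\to Y$, for a suitable $b$, with $e\mapsto 0$ and $e'\mapsto y$. In the pullback $P$, the element $z=(0,e)$ is a $d_0$-cycle. So $(z,t)\in N_1(P)$ for some $t$. Projecting as before gives $t=(y',e')$ with $f(y')=y$ and $y'\in B_1(X)$. Thus $f$ is surjective on $Z_1$ and on $B_1\cong Z_0/Z_1$, and so $f_0$ is surjective.

(2) Let $i\geq 1$, and let $x\in X_0^{b+v_{i-1}}$ satisfy $f(x)\in B_i(Y)$. Put $M=(X_0/B_i)^{b+v_{i-1}}$ and let $\bar x\in M$ be the class of $x$. By Lemma~\ref{L:cofree} there is a map $X\to D=\Dd_{i-1}^b(M)$ with $\alpha=0$ and $\beta$ the quotient map. Let $P$ be the pushout. As $\alpha=0$, there is a map $\pi\colon P_0^b\to M$ which vanishes on the image of $Y_0^b$ and sends $me$ to $m$. It vanishes on $Z_i(P)^b$, because $Z_i(D)^b=0$.

Choose $(z,f(x))\in N_{i-1}(Y)$. We also have $(\bar xe,\bar xe')\in N_{i-1}(D)$, and $f(x)$ and $\bar xe'$ have the same image in $P_0$. Subtracting gives $(\bar xe-z,0)\in N_{i-1}(P)$. So $\bar xe-z\in Z_i(P)$, and applying $\pi$ gives $\bar x=0$. Thus $f^{-1}B_i(Y)=B_i(X)$, and $f_i$ is injective, for all $i\geq 1$.

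Next let $x\in X_0^b$ satisfy $f(x)\in Z_1(Y)$, and put $M=(X_0/Z_1)^b$. Take the map $X\to D=\Dd_1^b(M)$ with $\alpha$ the quotient map and $\beta=0$, and let $P$ be the pushout. There is a map $\pi\colon P_0^{b+v_1}\to M$ which vanishes on the image of $Y_0$ and sends $me'$ to $m$. It vanishes on $B_1(P)$, because $B_1(D)=0$. Choose $(f(x),z)\in N_1(Y)$ and subtract it from $(\bar xe,\bar xe')\in N_1(D)$. This gives $\bar xe'-z\in B_1(P)$, so $\bar x=0$. Thus $f^{-1}Z_1(Y)=Z_1(X)$.

Finally, an element of $\Ker f_0$ lies in $B_1(X)$, so it has the form $d_0x$. Then $f(x)\in Z_1(Y)$, whence $x\in Z_1(X)$ and $d_0x=0$.
\end{proof}

\subsection{Acyclic objects}

\begin{defi}
A class $W$ of morphisms of $\spse$ is \emph{embeddable} if there is a model category $\Mcat$ and a fully faithful functor $\spse\to\Mcat$ with homotopically full essential image, such that $W$ is the class of maps sent to weak equivalences. It is \emph{homogeneous} if it is stable under the regradings $X\mapsto X[b]$, where $X[b]_i^{b'}=X_i^{b+b'}$.
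\end{defi}

Here $\Mcat$ need only have finite limits and colimits. It need not be additive, and the functor need not preserve any limits or colimits. The classes $\Ee_S$ are homogeneous and embeddable, and they lie in $\Ee_\infty$.

In this subsection we fix an embeddable class $W$ and identify $\spse$ with its essential image in $\Mcat$. The symbol $0$ always denotes the zero spectral sequence. Call a spectral sequence $K$ \emph{acyclic} if $K\to 0$ lies in $W$, and \emph{trivially fibrant} if this map is an acyclic fibration of $\Mcat$.

\begin{lem}\label{L:acyclic}
\begin{enumerate}
\item Every map in $W$ factors in $\spse$ as a pagewise injection with acyclic cokernel followed by a pagewise surjection with acyclic kernel.
\item Every acyclic object has a pagewise injection into a trivially fibrant one.
\item Trivially fibrant objects are closed under retracts and products in $\spse$.
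\item If $K$ is trivially fibrant, then every projection $Y\oplus K\to Y$ lies in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be an acyclic fibration between spectral sequences. Its pullback in $\Mcat$ along a map of spectral sequences is an acyclic fibration with codomain in $\spse$. So the pullback lies in $\spse$, and it is a pullback there. By Proposition~\ref{P:universal}, $p$ is pagewise surjective. Pulling back to $0$ shows that its kernel is acyclic. Taking $p$ to be $K\to 0$ gives (4). Dually, an acyclic cofibration between spectral sequences is pagewise injective with acyclic cokernel.

A map in $W$ factors in $\Mcat$ as an acyclic cofibration followed by an acyclic fibration, and the middle object lies in $\spse$. This proves (1) and (2).

In (3), closure under retracts is a model category axiom. Let $\Pi$ be the product in $\spse$ of trivially fibrant objects $K^\lambda$. Factor $\Pi\to 0$ as a cofibration $j\colon\Pi\to L$ followed by an acyclic fibration. Then $L$ lies in $\spse$ and is trivially fibrant. By the lifting axiom, each projection $\Pi\to K^\lambda$ extends along $j$. These extensions define a retraction of $j$.
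\end{proof}

For a bidegree $b$, let $S(b)$ be the set of $i$ such that $(\Img d_i)^b\neq 0$ in some acyclic object.

\begin{prop}\label{P:finite}
If $W\subseteq\Ee_\infty$, then every set $S(b)$ is finite.
\end{prop}

\begin{proof}
By Lemma~\ref{L:acyclic}(2), for each $i\in S(b)$ there is a trivially fibrant $K^i$ and an element $y_i\in B_{i+1}(K^i)\setminus B_i(K^i)$ of bidegree $b$. The product $\Pi$ of the $K^i$ is acyclic by Lemma~\ref{L:acyclic}(3), so $E_\infty(\Pi)=0$. The element $(y_i)_i$ lies in every $Z_k(\Pi)$, and hence in some $B_k(\Pi)$. Therefore $i<k$ for all $i\in S(b)$.
\end{proof}

\subsection{The classification}

Over a field we need a splitting result.

\begin{lem}\label{L:field}
Let $R$ be a field and let $S\subset\NN$ be finite. Let $K$ be a spectral sequence with $K\to 0$ in $\Ee_S$.
\begin{enumerate}
\item The object $K$ is a product of discs $\Dd_i^b(M_i^b)$ with $i\in S$.
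\item Every pagewise injection $j\colon K\to X$ of spectral sequences has a retraction.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M_i^b=(Z_i(K)/Z_{i+1}(K))^b$, which is zero for $i\notin S$. The map $x\mapsto(x,0)$ embeds $M_i^b$ in $C_i^b(K)$. By Lemma~\ref{L:cofree}, a linear retraction defines a map $K\to\Dd_i^b(M_i^b)$ inducing the identity on $(Z_i/Z_{i+1})^b$. The resulting map from $K$ to the product of these discs is an isomorphism on every $Z_i/Z_{i+1}$, and so on every $B_{i+1}/B_i$. Both objects have $Z_{m+1}=B_{m+1}$, where $m=\max S$. So these modules are the quotients of a finite filtration of page $0$, and the map is an isomorphism.

For (2), by (1) and Lemma~\ref{L:cofree} it suffices to show that each $C_i^b(j)$ is injective. Suppose that $(jx,jy)\in N_i(X)$. If $x\in Z_k(K)$ with $k<i$, then $j_kd_k[x]=0$, so $x\in Z_{k+1}(K)$. Hence $x\in Z_i(K)$, and similarly $y\in Z_i(K)$. Finally $j_i(d_i[x]-[y])=0$, so $(x,y)\in N_i(K)$.
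\end{proof}

\begin{teo}\label{T:classification}
Let $W\subseteq\Ee_\infty$ be a homogeneous class of morphisms of spectral sequences.
\begin{enumerate}
\item If $W$ is embeddable, then $W\subseteq\Ee_S$ for some finite $S\subset\NN$. In particular $W\subseteq\Ee_r$ for some finite $r$.
\item If $R$ is a field, then $W$ is embeddable if and only if $W=\Ee_S$ for a finite $S\subset\NN$. The set $S$ is determined by $W$.
\end{enumerate}
\end{teo}

\begin{proof}
The class $\Ee_S$ consists of the maps inverted by the functors $X\mapsto X_{m+1}$ and $X\mapsto\Img d_i$ for $i\notin S$, where $m=\max S$. By Lemma~\ref{L:exact}, these functors are exact on pagewise short exact sequences. So a pagewise surjection lies in $\Ee_S$ exactly when its kernel $K$ has $K\to 0$ in $\Ee_S$. The same holds for a pagewise injection and its cokernel.

(1) By homogeneity $S=S(b)$ is independent of $b$, and it is finite by Proposition~\ref{P:finite}. An acyclic $K$ has $d_i=0$ for all $i\notin S$. Hence $K_{m+1}=E_\infty(K)=0$, and $K\to 0$ lies in $\Ee_S$. Lemma~\ref{L:acyclic}(1) now gives $W\subseteq\Ee_S$.

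(2) Each $\Ee_S$ is embeddable by Theorem~\ref{T:model}. It determines $S$, since $\Dd_i^b\to 0$ lies in $\Ee_S$ exactly when $i\in S$. Now let $W$ be embeddable and let $S$ be as in (1). We must show that $\Ee_S\subseteq W$.

Let $i\in S$ and $b\in\ZZ^2$. By homogeneity and Lemma~\ref{L:acyclic}(2), there is a trivially fibrant $L$ with an element $(x,y)\in N_i^b(L)$ such that $y\notin B_i$. The corresponding map $\Dd_i^b\to L$ is pagewise injective. It splits by Lemma~\ref{L:field}(2), so $\Dd_i^b$ is trivially fibrant. Every vector space is a retract of a power of $R$. By Lemmas~\ref{L:acyclic}(3) and~\ref{L:field}(1), every $K$ with $K\to 0$ in $\Ee_S$ is therefore trivially fibrant. By Lemma~\ref{L:acyclic}(4), all projections $Y\oplus K\to Y$ with such a $K$ lie in $W$.

Let $f\colon X\to Y$ lie in $\Ee_S$. Let $P$ be the sum of the domains of all maps $\Dd_i^b\to Y$ with $i\in S$, and factor $f$ as
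\[
X\longrightarrow X\oplus P\xrightarrow{\ q\ }Y.
\]
The first map is a section of a projection of the above kind, so it lies in $W$. The map $q$ lies in $\Ee_S\cap\Fib_S$, so it is pagewise surjective by Proposition~\ref{P:Iinj}. Its kernel $K$ has $K\to 0$ in $\Ee_S$, and splits off by Lemma~\ref{L:field}(2). So $q$ is isomorphic to the projection $Y\oplus K\to Y$. Hence $f\in W$.
\end{proof}

\begin{cor}\label{C:infinity}
No class $W$ with $\bigcup_{r<\infty}\Ee_r\subseteq W\subseteq\Ee_\infty$ is embeddable. For $0\leq r\leq\infty$, the relative category $(\spse,\Ee_r)$ is homotopically full in some model category if and only if $r$ is finite.
\end{cor}

\begin{proof}
For such a class all discs are acyclic. So $S(b)=\NN$, contradicting Proposition~\ref{P:finite}. The finite case is Corollary~\ref{C:allr}.
\end{proof}

\begin{rmk}
Part (2) of the theorem fails for a product of two fields, since one can use a different set $S$ on each factor. The hypothesis $W\subseteq\Ee_\infty$ cannot be omitted either. Take $S=\NN$ in Section~\ref{S:models}, and discard condition (c) and the sequence~\eqref{E:3}. Fibrations are then pagewise surjective, and the remaining steps of the proof show that the class of all morphisms is embeddable.
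\end{rmk}

\section{Infinity-categories of spectral sequences}\label{S:infcat}

In this section we compute $\bS_r=\spse[\Ee_r^{-1}]$ for $0\leq r\leq\infty$.

\subsection{Finite pages}

Fix a finite $r$. Let $\spse_{\geq r}$ be the category of spectral sequences starting on page $r$. Let $\bD_r$ be the localization of $\rbc$ at quasi-isomorphisms. An $r$-bigraded complex is a family of chain complexes indexed by $\ZZ^2/\ZZ v_r\cong\ZZ$. So $\rbc$ has a projective model structure, and $\bD_r$ is a product of copies of the derived infinity-category of $R$.

\begin{teo}\label{T:pullback}
The square
\[
\begin{CD}
\bS_r @>>> \spse_{\geq r+1}\\
@V{X\mapsto X_r}VV @VV{X\mapsto X_{r+1}}V\\
\bD_r @>{H}>> \bimod,
\end{CD}
\]
which commutes via $\varphi_{r+1}$, is a pullback of infinity-categories.
\end{teo}

\begin{proof}
Give $\spse_{\geq r}$ the quasi-isomorphisms on page $r$ as weak equivalences. We first show that the truncation $\tr\colon\spse\to\spse_{\geq r}$ is an equivalence on localizations. The argument is that of the shift and d\'ecalage functors of~\cite[Section 6]{LW}. Let $\Sh\colon\spse_{\geq r}\to\spse$ repeat page $r$, with zero differential, on the earlier pages. Both functors preserve weak equivalences, and $\tr\Sh$ is the identity.

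For $X$ in $\spse$, the complex $(N_r(X),d)$ has cycles $Z_{r+1}$ and boundaries $B_{r+1}$. So it is the first page of an object $X^\sharp$ of $\spse_{\geq r}$ whose later pages are those of $X$. The formula $(x,y)\mapsto[x]$, on the pages up to $r$, defines natural weak equivalences
\[
X\longleftarrow\Sh X^\sharp\longrightarrow\Sh\tr X.
\]
This proves the claim.

Let $\Bcat$ be the category of triples $(Y,M,\varphi)$, where $Y\in\spse_{\geq r+1}$, $M\in\bimod$ and $\varphi\colon Y_{r+1}\to M$ is an isomorphism. Then $\Bcat\to\spse_{\geq r+1}$ is an equivalence and $\Bcat\to\bimod$ is an isofibration. Give $\Bcat$ and $\bimod$ the isomorphisms as weak equivalences. We have a strict pullback of relative categories
\[
\spse_{\geq r}=\rbc\times_{\bimod}\Bcat,
\]
and hence a strict pullback of classification diagrams. In each level, $\Cl(\Bcat)\to\Cl(\bimod)$ is the nerve of an isofibration of groupoids, so it is a Kan fibration. Thus $\Cl(\spse_{\geq r})$ is the levelwise homotopy pullback of the other three classification diagrams.

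By Theorem~\ref{T:Rezk}, these three are levelwise equivalent to the complete Segal spaces of $\bD_r$, $\bimod$ and $\Bcat$. Their levelwise homotopy pullback is the complete Segal space of the pullback of these infinity-categories. Applying Theorem~\ref{T:Rezk}(1) to $\spse_{\geq r}$ completes the proof.
\end{proof}

\begin{cor}\label{C:maps}
For spectral sequences $X$ and $Y$, the map
\[
\Map_{\bS_r}(X,Y)\longrightarrow\Map_{\bD_r}(X_r,Y_r)
\]
is an inclusion of components. Its image consists of the maps whose effect on homology extends to a morphism in $\spse_{\geq r+1}$. If $R$ is a field, the homotopy category of $\bS_r$ is equivalent to $\spse_{\geq r+1}$.
\end{cor}

\begin{proof}
The functor $\spse_{\geq r+1}\to\bimod$ is faithful, which gives the description of the mapping spaces. Over a field, $H$ is an equivalence from the homotopy category of $\bD_r$ to $\bimod$.
\end{proof}

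In particular $0$ is a zero object of $\bS_r$.

\begin{cor}\label{C:nolimits}
No non-zero object of $\bS_r$ has a loop object or a suspension. Consequently $(\spse,\Ee_r)$ is not Barwick--Kan equivalent to any model category or fibration category.
\end{cor}

\begin{proof}
Suppose that $Y$ is a loop object of $X$. The defining square induces a map $\theta\colon Y_r\to\Omega X_r$ in $\bD_r$. By Corollary~\ref{C:maps}, loop spaces of mapping spaces are the same in $\bS_r$ and $\bD_r$. So, for every spectral sequence $T$, the composite
\[
\Map_{\bS_r}(T,Y)\longrightarrow\Map_{\bD_r}(T_r,Y_r)\xrightarrow{\ \theta\ }\Map_{\bD_r}(T_r,\Omega X_r)
\]
is an equivalence. The first map is an isomorphism on $\pi_1$ at the zero map, and hence so is the second. Let $T$ be constant on a copy of $R$ in one bidegree. Then $\pi_1\Map_{\bD_r}(T_r,-)$ is a homology group, and every homology group arises in this way. So $\theta$ is an equivalence, and the first map is an equivalence for every $T$.

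Now take $T=\Dd_{r+1}^b$. For any cycle $y\in Y_r^{b+v_{r+1}}$, the chain map $T_r\to Y_r$ with $e\mapsto 0$ and $e'\mapsto y$ must commute on homology with $d_{r+1}$. This forces $[y]=0$. So $Y_r$ is acyclic, as is $X_r$, and $X\simeq 0$.

If $Y$ is a suspension of $X$, we argue dually with an injective cogenerator $Q$ of $R$-modules. Mapping into constant spectral sequences on $Q$ shows that $\Sigma X_r\to Y_r$ is an equivalence. It follows that every chain map $Y_r\to T_r$ commutes on homology with $d_{r+1}$. Take $T=\Dd_{r+1}^b(Q)$. Any linear map $H(Y_r)^b\to Q$ is induced by a chain map $Y_r\to Qe\subseteq T_r$, and commuting with $d_{r+1}$ forces it to vanish. Again $X\simeq 0$.

The localization of a model category or of a fibration category has finite limits~\cite[Section 7.5]{Cis}. Since $\bS_r$ has non-zero objects, the last statement follows.
\end{proof}

\subsection{The limit page}

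To compute $\bS_\infty$ we connect each spectral sequence $X$ to $c(E_\infty X)$. We begin with $c(Z_\infty)$, which maps to both. To kill $B_{i+1}/B_i$ we add a copy of $Z_i$. This leaves an unwanted copy of $Z_{i+1}$, which we remove by an infinite zigzag of differentials $d_i$ and $d_{i+1}$.

\begin{prop}\label{P:Gamma}
There is a functor $\Gamma\colon\spse\to\spse$ with natural transformations
\[
X\longleftarrow\Gamma X\longrightarrow c(E_\infty X)
\]
whose components lie in $\Ee_\infty$.
\end{prop}

\begin{proof}
Write $Z_i$, $B_i$ and $N_i$ for the modules attached to $X$. We regard $B_i$ as a submodule of $N_i$ by $y\mapsto(0,y)$. For $i,k\geq 0$, put
\[
V_{i,0}=Z_i,\qquad V_{i,k}=N_i\quad(k\geq 1),\qquad T_{i,k}=N_{i+1}.
\]
A pair $(x,y)$ is given the bidegree of $x$ in $V_{i,k}$, and the bidegree of $y$ in $T_{i,k}$. We have a submodule $V'_{i,k}\cong Z_{i+1}$ of $V_{i,k}$, consisting of the pairs $(x,0)$ when $k\geq 1$, and a quotient $T'_{i,k}=T_{i,k}/B_{i+1}$. Define
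\[
(\Gamma X)_n=Z_\infty/B_n\ \oplus\bigoplus_{i\geq n,\ k\geq 0}(V_{i,k}\oplus T_{i,k})\ \oplus\ \bigoplus_{k\geq 0}(V'_{n-1,k}\oplus T'_{n-1,k}),
\]
omitting the last sum when $n=0$. The differential on page $n$ has the components
\begin{align*}
V_{n,0}&\to Z_\infty/B_n, & x&\mapsto d_n[x],\\
V_{n,k}&\to T_{n,k-1}, & (x,y)&\mapsto(0,y) &&(k\geq 1),\\
V'_{n-1,k}&\to T'_{n-1,k}, & x&\mapsto[(x,y)] &&\text{for any }(x,y)\in N_n,
\end{align*}
and no others. The first map has kernel $V'_{n,0}$ and cokernel $Z_\infty/B_{n+1}$. The second has kernel $V'_{n,k}$ and cokernel $T'_{n,k-1}$. The third is an isomorphism. So the homology of page $n$ is page $n+1$, and $\Gamma X$ is a spectral sequence, functorial in $X$.

The map $\Gamma X\to X$ is given on page $n$ as follows. On $Z_\infty/B_n$ it is the inclusion. On the summands $V$ and $V'$ it sends $x$ or $(x,y)$ to $[x]$. On the summands $T$ and $T'$ it sends $(x,y)$ to $[y]$. It commutes with the three displayed components, by the definition of $N_n$. The other summands are sent to cycles, since $x\in Z_{n+1}$ on $V_{i,k}$ for $i>n$, and $y\in B_\infty$ on $T$ and $T'$. Compatibility with the characteristic maps is immediate from the formulas.

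The map $\Gamma X\to c(E_\infty X)$ is the quotient map on $Z_\infty/B_n$ and is zero on the other summands. It vanishes on boundaries, so it is a morphism of spectral sequences.

Let $T$ be the sum of all the $T_{i,k}$. The submodule $Z_n(\Gamma X)$ is the sum of $Z_\infty$, $T$, the $V'_{n-1,k}$ and the $V_{i,k}$ with $i\geq n$. So $Z_\infty(\Gamma X)=Z_\infty\oplus T$. Similarly $B_n(\Gamma X)$ is the sum of $B_n$, the $T_{i,k}$ with $i\leq n-2$, and the copies of $B_n$ in the $T_{n-1,k}$. So $B_\infty(\Gamma X)=B_\infty\oplus T$. Both maps therefore induce isomorphisms on $E_\infty$.
\end{proof}

\begin{teo}\label{T:Einfty}
The functor $E_\infty$ induces an equivalence of infinity-categories $\bS_\infty\simeq\bimod$. Moreover $(\spse,\Ee_\infty)$ is a fibration category whose fibrations are the pagewise surjections, and so it is a fibrant relative category.
\end{teo}

\begin{proof}
The composite $E_\infty c$ is the identity. By Proposition~\ref{P:Gamma}, $cE_\infty$ is connected to the identity by natural weak equivalences. This proves the first statement.

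The class $\Ee_\infty$ satisfies two-out-of-six. A map $X\to Y$ factors as $X\to X\oplus P\to Y$, where $P$ is the sum of the domains of all maps $\Dd_i^b\to Y$. The second map is pagewise surjective, and the first lies in $\Ee_\infty$ because $E_\infty(P)=0$. Pullbacks of pagewise surjections exist and are pagewise, by Lemma~\ref{L:exact}.

Let $X'=X\times_YY'$, where $p\colon X\to Y$ is pagewise surjective. By Lemma~\ref{L:limits} and~\eqref{E:relation}, each of $Z_i$ and $B_i$ preserves this pullback, and hence so do $Z_\infty$ and $B_\infty$. Every $N_i(p)$ is surjective, so $B_\infty(p)$ is surjective. The snake lemma now gives
\[
E_\infty(X')\cong E_\infty(X)\times_{E_\infty(Y)}E_\infty(Y').
\]
So acyclic fibrations are stable under pullback. The last assertion follows from Theorem~\ref{T:Meier}.
\end{proof}

\end{document}
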